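\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Cournot Mean Field Games with Nonlinear Demand and Absorption:\\ Uniqueness Beyond the Perturbative Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean field game of Cournot competition for an exhaustible resource, in which reserves are subject to Brownian noise and a firm leaves when its reserves run out. For the nonlinear demand functions of Chan and Sircar, uniqueness has been known only when the substitutability parameter $\ve$ lies below a small threshold depending on the data. We prove existence and uniqueness for all $0\le\ve\le1$ and for their entire family of power and logarithmic demands, with zero or suitable concave salvage value. The noise level, discount rate, horizon and initial distribution are arbitrary, and the discounted infinite horizon game is included. The proof uses a Hotelling-type inequality for equilibrium prices to control the loss of convexity caused by absorption.

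\medskip
\noindent\emph{Keywords:} mean field games of controls, Cournot competition, exhaustible resources, absorption, uniqueness.
\end{abstract}

\section{Introduction}

This paper concerns the uniqueness of solutions to the mean field game system
\begin{equation}\label{sys}
\begin{array}{ll}
u_t+\frac12\sigma^2u_{xx}-ru+H(\ve Q(t),u_x)=0, & 0<t<T,\ x>0,\\[2pt]
m_t-\frac12\sigma^2m_{xx}-\big(q^*(\ve Q(t),u_x)\,m\big)_x=0, & 0<t<T,\ x>0,\\[2pt]
Q(t)=\int_0^\infty q^*(\ve Q(t),u_x(t,x))\,m(t,dx), & 0\le t\le T,\\[2pt]
m(0)=m_0,\quad u(T,\cdot)=u_T,\quad u(t,0)=m(t,0)=0.
\end{array}
\end{equation}
Here $H(a,\xi)=\sup_{q\ge0}q\,(P(q+a)-\xi)$, the maximizer is $q^*(a,\xi)$, and the inverse demand is
\begin{equation}\label{P}
P(z)=\frac{1-z^\rho}{\rho}\quad(0<\rho\le1),\qquad\text{or}\qquad P(z)=-\log z\quad(\rho=0).
\end{equation}
Models of this kind go back to Gu\'eant, Lasry and Lions \cite{GLL}. System \eqref{sys} and the family \eqref{P} come from Chan and Sircar \cite{CS15,CS17}; see also \cite{HHS}.

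For linear demand ($\rho=1$), uniqueness was proved for small $\ve$ by Graber and Bensoussan \cite{GB} and for all $\ve$ by Graber and Mouzouni \cite{GMo1,GMo2}. The linear game is monotone in the sense of Lasry and Lions \cite{LL}. So are games in which the price is a nonlinear function of $Q$ alone \cite{BHP,CLT,Ko}. For $\rho<1$ this structure is lost. Graber, Ignazio and Neufeld \cite{GIN} treated general nonlinear demand, with jumps. They obtained uniqueness when $\ve$ is below a threshold depending on the data and the Hamiltonian is uniformly convex along solutions. On the infinite horizon, Graber and Sircar \cite{GS} require both a small $\ve$ and a large $r$ for nonlinear demand.

Graber and Matter \cite{GM} proved uniqueness for $\ve<2$ in a deterministic, undiscounted version without a boundary, and suggested that the smallness conditions in \cite{GIN,GS} could be dropped. The other standard route to uniqueness is displacement monotonicity \cite{GMMZ,MM,JM}. It relies on convexity of the individual control problem, which fails when noise can drive a firm out of the market.

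We show that \eqref{sys} has exactly one solution for every $\rho\in[0,1]$ and every $\ve\in[0,1]$. Thus aggregate output may weigh as heavily on a firm's price as the firm's own output. There is no condition on the size of $\sigma$, $r$ or $T$, or on $m_0$. The terminal value may be zero or belong to a class of concave functions. We also show that, for zero terminal value, the uniform convexity assumed in \cite{GIN} holds automatically for every $\ve$.

Section \ref{sec:main} states the results. Section \ref{sec:aux} collects facts about the Hamiltonian and about parabolic equations. Section \ref{sec:apriori} contains the a priori estimates, ending with the energy estimate on which the paper rests. Sections \ref{sec:finite} and \ref{sec:infinite} prove existence and uniqueness on finite and infinite horizons.

\subsection{Cournot competition with exhaustible reserves}

A firm producing at rate $q_t\ge0$ has reserves
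\begin{equation}\label{sde}
dX_t=-q_t\,dt+\sigma\,dW_t,\qquad X_0\sim m_0,
\end{equation}
and leaves at the first time $\tau$ at which $X_\tau=0$. If total output is $Q(t)$, the firm sells at the price $P(q_t+\ve Q(t))$ and maximizes
\[
\E\Big[\int_0^{T\wedge\tau}e^{-rt}q_tP(q_t+\ve Q(t))\,dt+e^{-rT}u_T(X_T)\mathbf 1_{\{T<\tau\}}\Big].
\]
Its value function is $u$, and $u_x$ is the shadow cost of a unit of reserves. The third line of \eqref{sys} says that the market clears. Any inverse demand with $P'(z)=-Kz^{\rho-1}$ that is positive near zero reduces to \eqref{P} by a change of units. In particular, constant marginal costs are covered.

\section{System of equations and main result}\label{sec:main}

\subsection{Notation}

Set $\nu=\sigma^2/2$, $\gamma=1-\rho$ and $\beta=1+\rho=2-\gamma$, so that $P'(z)=-z^{-\gamma}$. When $\rho=0$ we put $P(0)=+\infty$. The output of a monopolist with shadow cost $\xi$ is $Y(\xi)=q^*(0,\xi)$. We write
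\[
\av\varphi(t)=\int\varphi(t,x)\,m(t,dx),\qquad \eta=\av1.
\]
The probability that $X_0+\sigma W$ stays positive on $[0,t]$ is denoted by $\eta^0(t)$. For functions of $(t,x)$ other than $m$, a subscript $0$ denotes the value at $x=0$.

Let $\mathcal C_T$ be the class of continuous functions $w$ on $[0,T]\times[0,\infty)$ such that $w(t,0)=0$, $w_x$ is bounded and continuous, $w_{xx}$ is bounded, and $w_t,w_{xx}$ are continuous on $[0,T)\times[0,\infty)$.

\subsection{Assumptions on data}

\begin{assumption}\label{ass}
We have $\rho\in[0,1]$, $\sigma>0$, $r\ge0$, and $m_0$ is a probability measure on $(0,\infty)$. If $T=\infty$, then $r>0$. If $T<\infty$, then $u_T\in C^2([0,\infty))$, $u_T(0)=0$, $u_T'\ge0$, and
\begin{equation}\label{uT}
0\le-\nu u_T''\le\min\{Y(u_T'),\,1.03\,Y(u_T'(0))\}^\beta,\qquad u_T'(0)<P\big(Y(0)\eta^0(T)\big).
\end{equation}
\end{assumption}

The main example is $u_T=0$. Since $P(Y(0))=1/\beta$, every linear salvage value $u_T(x)=\kappa x$ with $0\le\kappa\le1/\beta$ also qualifies. The form of \eqref{uT} is chosen so that it includes infinite horizon value functions at large times.

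\subsection{Main result}

\begin{definition}
For $T<\infty$, a \emph{solution} of \eqref{sys} is a triple $(u,m,Q)$ with the following properties.
\begin{enumerate}
\item $Q$ is continuous and nonnegative.
\item $u\in\mathcal C_T$ satisfies the first equation and $u(T,\cdot)=u_T$.
\item $m(t)$ is the law of $X_t$ on $\{t<\tau\}$, where $X$ solves \eqref{sde} with the feedback $q^*(\ve Q,u_x)$.
\item The third equation holds for every $t$.
\end{enumerate}
For $T=\infty$ we require these properties on every finite interval, with the terminal condition replaced by boundedness of $u$.
\end{definition}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $0\le\ve\le1$.
\begin{enumerate}
\item If $T<\infty$, then \eqref{sys} has exactly one solution. The map $\ve\mapsto Q\in C([0,T])$ is $C^1$ on $[0,1]$.
\item If $T=\infty$, then \eqref{sys} has exactly one solution. Let $Q^S$ be the equilibrium output for the horizon $S$ and zero terminal value. If $\ve>0$, then for all large $S$,
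\begin{equation}\label{rate}
\Big(\int_0^Se^{-rt}|Q-Q^S|^2\,dt\Big)^{1/2}\le\frac{80}{\sigma r\sqrt\ve}\,e^{-rS/2}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof uses the following description of equilibria. In it, $q=q^*(\ve Q,u_x)$ and $z=q+\ve Q$.

\begin{theorem}\label{structure}
Let Assumption \ref{ass} hold with $T<\infty$ and $\ve>0$. Suppose that $\ve\le1$ or that $u_T=0$. Then every solution has the following properties.
\begin{enumerate}
\item $u(t,\cdot)$ is nondecreasing and concave.
\item No firm is ever idle: $q>0$ on $[0,T]\times[0,\infty)$. Moreover,
\[
H_{\xi\xi}(\ve Q,u_x)\ge\tfrac12\Big(\frac1{Y(u_T'(0))}+\frac2\beta\sqrt{T/\nu}\Big)^{-\gamma}.
\]
\item $Q$ and $\eta$ are absolutely continuous. If $\ve\le1$, then for a.e.\ $t$ and all $x$,
\begin{equation}\label{hotelling}
-\ve\dot Q\le r\,z^\gamma P(z)+\ve q_0|\dot\eta|.
\end{equation}
\end{enumerate}
\end{theorem}

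After multiplication by $z^{-\gamma}$, \eqref{hotelling} is a one-sided Hotelling rule. At fixed own output, no firm's price grows faster than the interest rate, apart from the effect of firms leaving.

\begin{remark}[The difficulty and the method]
Like \cite{GM}, we reduce the game to an equation for $Q$. We then prove that every solution is nondegenerate and continue in $\ve$.

Nondegeneracy starts from a weighted form of the duality argument of \cite{LL}. For nonlinear demand this leaves an error term. Away from the boundary, the error is controlled by convexity of $(g,c)\mapsto g^2/c$, which is an Eulerian form of the convexity behind displacement monotonicity. Absorption adds a boundary term of the wrong sign. We represent that term using a reflected diffusion, a classical device related to Siegmund duality \cite{Si}.

The main new step is a bound on this term that is uniform in $\sigma,r,T$ and $m_0$. It combines \eqref{hotelling}, an explicit supermartingale, and a bound on $u_{xx}$ in terms of the boundary value of $u_x$.
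\end{remark}

\begin{remark}[What is not proved]
We do not treat the jump term of \cite{GIN}, nonlinear Bertrand competition, or nonconcave terminal values. We do not know whether Theorem \ref{main} holds for all $\ve>1$. The restriction $\ve\le1$ is needed for \eqref{hotelling} and for the last inequality in the proof of Proposition \ref{energy}.
\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{The Hamiltonian}

Let $a\ge0$. If $\xi\ge P(a)$, then $q^*=H=0$. If $\xi<P(a)$, then $q=q^*(a,\xi)>0$ is determined by
\begin{equation}\label{foc}
\xi=P(z)-qz^{-\gamma},\qquad z=q+a.
\end{equation}
Near such a point, $q^*$ and $H$ are smooth. If $a=0$, they extend smoothly to slightly negative $a$, because $z>0$. Define
\[
\theta=q/z,\qquad A=z^{-\gamma}(2-\gamma\theta),\qquad B=z^{-\gamma}(1-\gamma\theta),\qquad \chi(\theta)=\Big(\frac{1+\rho\theta}{\beta}\Big)^{1/\rho},
\]
with $\chi(\theta)=e^{\theta-1}$ if $\rho=0$. Then $\chi(1)=1$ and $\chi'/\chi=1/(1+\rho\theta)$. Hence $\chi$ is increasing and convex on $[0,1]$, and
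\begin{equation}\label{chi}
\chi'(0)=\chi(0),\qquad \chi(0)^\rho=1/\beta,\qquad \chi(\theta)^\beta\le e^{\theta-1}.
\end{equation}

\begin{lemma}\label{static}
Let $a\ge0$ and $0\le\xi<P(a)$. Then $z\le1$, $A\ge1$, and the following hold.
\begin{enumerate}
\item $H=\theta^2z^\beta$, \ $H_\xi=-q$, \ $H_a=-qz^{-\gamma}$, \ $q^*_\xi=-1/A$, \ $q^*_a=-B/A$, \ $q^*_{\xi\xi}\ge0$.
\item $Y=z\chi(\theta)$, \ $q\le Y$, \ $H\le H(0,\xi)=Y^\beta$, \ and $H_{\xi\xi}(0,\xi)=-Y'=Y^\gamma/\beta\le1/A$.
\item If $a>0$, then
\[
\frac{a^{-\gamma}-B}{A}\le\frac qa,\qquad \frac\xi A\le q^*(a,0),\qquad z^\gamma P(z)\ge\min\{a^\gamma P(a),\,q^*(a,0)\}.
\]
\end{enumerate}
In particular, on $\{a\ge0,\ \xi\ge0\}$ the functions $H$ and $q^*$ take values in $[0,1]$, and they are nonincreasing and $1$-Lipschitz in each variable.
\end{lemma}

\begin{proof}
By \eqref{foc}, $P(z)\ge0$. So $z\le1$ and $A\ge1$.

(1) The identities follow from \eqref{foc} and its derivatives. For fixed $a$, both factors of $A$ are nonincreasing in $q$, which gives $q^*_{\xi\xi}\ge0$.

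(2) Comparing \eqref{foc} at $(a,\xi)$ and at $(0,\xi)$ gives $Y=z\chi(\theta)$. The bounds on $q$ and $H$ follow from monotonicity in $a$. By \eqref{chi},
\[
2-\gamma\theta=\beta+\gamma(1-\theta)\le\beta e^{\gamma(1-\theta)/\beta}\le\beta\chi(\theta)^{-\gamma},
\]
which is the last inequality.

(3) Since $(z/a)^\gamma-1\le q/a$ and $\theta=(1-\theta)q/a$,
\[
\frac{a^{-\gamma}-B}A=\frac{(z/a)^\gamma-1+\gamma\theta}{2-\gamma\theta}\le\frac qa\cdot\frac{1+\gamma-\gamma\theta}{2-\gamma\theta}\le\frac qa.
\]
Convexity in $\xi$ gives $q^*(a,0)\ge q+\xi/A$. Finally, $z\mapsto z^\gamma P(z)$ is concave and $a\le z\le a+q^*(a,0)$. At the right endpoint its value is $q^*(a,0)$, by \eqref{foc}.
\end{proof}

Our supermartingale will be built from a substitute for $\sqrt H$ that is less convex near $q=0$:
\begin{equation}\label{F}
F(a,\xi)=\big(Y(\xi)-\chi(0)a\big)\,Y(\xi)^{-\gamma/2}.
\end{equation}

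\begin{lemma}\label{Flem}
Let $a>0$ and $0\le\xi<P(a)$. Then $F>0$ and
\begin{gather}
H\le F^2\le\tfrac4eH,\qquad -HF_\xi\le\tfrac12qF,\qquad 0\le Y^\beta F_{\xi\xi}\le\frac F{4A},\label{F1}\\
0<-F_a\le\frac F{2q},\qquad -F_a\,z^\gamma P(z)\le\tfrac12F-\xi F_\xi.\label{F2}
\end{gather}
\end{lemma}

\begin{proof}
Convexity of $\chi$ and \eqref{chi} give
\begin{equation}\label{Yc}
Y-\chi(0)a=z\big(\chi(\theta)-(1-\theta)\chi(0)\big)\ge2\chi(0)q.
\end{equation}
Since $-F_a=\chi(0)Y^{-\gamma/2}$, this proves $F>0$ and the first part of \eqref{F2}.

Next use $Y'=-Y^\gamma/\beta$, the identity $\beta\chi(0)=\chi(0)^\gamma$, and the inequality $1-\gamma+\gamma y\ge y^\gamma$ for $y>0$. With \eqref{Yc} they yield
\[
\frac{F_\xi}{F_a}=\Big(\frac Y{\chi(0)}\Big)^\gamma\Big(1-\gamma+\gamma\,\frac{Y+\chi(0)a}{2Y}\Big)\ge\Big(\frac{Y+\chi(0)a}{2\chi(0)}\Big)^\gamma\ge z^\gamma.
\]
As $z^\gamma P(z)=q+z^\gamma\xi$, the second part of \eqref{F2} follows.

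For all $\xi<P(a)$, direct differentiation gives
\begin{equation}\label{second}
\frac{F_{\xi\xi}}F=\frac\gamma{4\beta Y^{2\rho}}=\frac{\gamma\beta}{4z^{2\rho}(1+\rho\theta)^2},\qquad
\frac{(\sqrt H)_{\xi\xi}}{\sqrt H}=\frac\gamma{4z^{2\rho}\theta(2-\gamma\theta)}.
\end{equation}
Thus $Y^\beta F_{\xi\xi}=\frac\gamma4(Y^\gamma/\beta)F\le F/(4A)$, by Lemma \ref{static}(2).

The identity $(1+\rho\theta)^2-\beta\theta(2-\gamma\theta)=(1-\theta)^2$ shows that the first ratio in \eqref{second} is at most the second. So the Wronskian $F_\xi\sqrt H-F(\sqrt H)_\xi$ is nonincreasing in $\xi$. It vanishes at $\xi=P(a)$, hence is nonnegative for $\xi<P(a)$. This gives $-F_\xi/F\le q/(2H)$. It also shows that
\[
\frac F{\sqrt H}=\frac{\chi(\theta)-(1-\theta)\chi(0)}{\theta\,\chi(\theta)^{\gamma/2}}
\]
is nonincreasing in $\theta\in(0,1]$. Its value at $\theta=1$ is $1$. Its limit at $\theta=0$ is $2\chi(0)^{\beta/2}\le2/\sqrt e$.
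\end{proof}

\subsection{Parabolic equations}

The next lemma is standard. We give the argument because our data are merely continuous in time and satisfy no compatibility condition at $(T,0)$.

\begin{lemma}\label{parabolic}
Let $G(t,x,\xi)$ be continuous and uniformly Lipschitz in $\xi$. Assume that, for bounded $\xi$, it is bounded and uniformly Lipschitz in $x$. Let $w_T(0)=0$, with $w_T'$ bounded and Lipschitz. Then
\[
w_t+\nu w_{xx}-rw+G(t,x,w_x)=0,\qquad w(T,\cdot)=w_T,
\]
has a unique solution in $\mathcal C_T$. If $w_T\in C^2$, then $w_{xx}$ is also continuous at $(T,x)$ for $x>0$.
\end{lemma}

\begin{proof}
Let $S^D,S^N$ be the Dirichlet and Neumann semigroups of $\nu\partial_{xx}$ on the half-line. Let $\Gamma$ be the heat kernel on the line. Duhamel's formula reduces the problem to
\begin{equation}\label{volterra}
w_x(t)=e^{-r(T-t)}S^N_{T-t}w_T'+\int_t^Te^{-r(s-t)}\partial_xS^D_{s-t}\,G(s,\cdot,w_x(s))\,ds.
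\end{equation}
The operators $\partial_xS^D_t$ and $\partial_xS^N_t$ have norm $O(t^{-1/2})$ on $L^\infty$. So \eqref{volterra} is a contraction on bounded continuous functions, for the norm $\sup e^{-\mu(T-t)}|\cdot|$ with $\mu$ large. Moreover,
\[
\partial_{xx}S^D_t\varphi=\partial_xS^N_t\varphi'+2\varphi(0)\Gamma_x(t,\cdot).
\]
Here $-2\nu\Gamma_x(\cdot,x)$ is a probability density in $t$ that concentrates at $0$ as $x\downarrow0$. This identity bounds the Lipschitz constants in $x$ of the Picard iterates, in the same weighted norm. Applied to the fixed point, it gives the asserted continuity of $w_{xx}$. The continuity of $w_t$ follows from the equation.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section $T<\infty$ and Assumption \ref{ass} holds.

\subsection{Standard estimates}

Let $a\ge0$ be any continuous function of time, and consider the first equation of \eqref{sys} with $a$ in place of $\ve Q$. If $H$ is continued affinely in $\xi$ below a negative level, Lemma \ref{parabolic} gives a solution $u$. We show below that $u_x\ge0$. Hence the modification plays no role, and $u$ is the only solution in $\mathcal C_T$ of the original equation.

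Put
\[
v=u_x,\qquad c=-u_{xx},\qquad q=q^*(a,v),\qquad \cL=\partial_t+\nu\partial_{xx}-q\partial_x.
\]
The functions $H,Y,z,\theta,A,B,F$ will be evaluated at $(a(t),v(t,x))$. Differentiating the equation, and evaluating it at $x=0$, we find
\begin{equation}\label{vc}
\cL v=rv,\qquad \cL c=(r+q_x)c,\qquad \nu c_0=H_0.
\end{equation}
Wherever $q>0$ we have $q_x=c/A$.

We use two processes with drift $-q$, started from arbitrary points $(t,x)$. The process $X$ is absorbed at zero. The process $\tilde X$ is reflected:
\[
d\tilde X=-q\,ds+\sigma\,dW+dL,
\]
where $L$ starts from zero and increases only when $\tilde X=0$.

By interior regularity, $v$ and $c$ belong locally to $W^{1,2}_p$ for every $p<\infty$. So the It\^o--Krylov formula \cite{Kr} applies along $X$. Along $\tilde X$ we have
\[
dv=\cL v\,ds+v_x(s,0)\,dL+\sigma v_x\,dW.
\]
To see this, apply the formula to $v(s,x+\delta)$ and let $\delta\downarrow0$, using that $v_x$ is bounded and continuous for $s<T$. The same applies to the function $g$ in Subsection \ref{sec:energy}. The symbol $dM$ will denote the differential of a local martingale.

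\begin{lemma}\label{basic}
We have $v\ge0$ and $0\le\nu c\le1$. Moreover $Y_0>0$, and for $t<s\le T$,
\begin{equation}\label{Y0}
\frac1{Y_0(t)}\le\frac1{Y_0(s)}+\frac2\beta\sqrt{\frac{s-t}\nu}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vc},
\begin{align}
v(t,x)&=\E\Big[e^{-r(T-t)}u_T'(\tilde X_T)+\int_t^Te^{-r(s-t)}c_0\,dL\Big],\notag\\
c(t,x)&=\E\Big[e^{-\int_t^{T\wedge\tau}(r+q_x)\,ds}\,c(T\wedge\tau,X_{T\wedge\tau})\Big].\label{crep}
\end{align}
Since $H\ge0$, we obtain $v\ge0$ and $c\ge0$. Then $q_x\ge0$ and $H\le1$, so $\nu c\le1$.

Suppose $Y_0(s)>0$. For $t<s$ set
\[
\ell=2\sqrt{\nu(s-t)},\qquad \kappa=\frac\ell{x+\ell},\qquad y=\frac1{Y_0(s)}+\frac{\ell\kappa}{\beta\nu},
\]
and define $\bar v$ by $Y(\bar v)=1/y$. Then $d\bar v/dy=\beta y^{-\beta}$ and
\[
y_x=-\frac{\kappa^2}{\beta\nu},\qquad \nu y_{xx}=\frac{2\kappa^3}{\beta\ell},\qquad y_t=-\frac{2\kappa(2-\kappa)}{\beta\ell}.
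\]
Hence $\bar v_x<0$ and $\nu\bar v_x(t,0)=-Y(\bar v)^\beta$. Using $y\ge\ell\kappa/(\beta\nu)$ and $\beta\le2$, we also get
\[
\frac{\bar v_t+\nu\bar v_{xx}-Y(\bar v)\bar v_x}{\beta y^{-\beta}}=y_t+\nu y_{xx}+\frac{\kappa^2(1-\kappa^2)}{\beta\nu y}\le\frac{2\kappa(\kappa-1)}{\beta\ell}\le0.
\]

Where $v>\bar v$, we have $q\le Y(v)\le Y(\bar v)$ and $H\le Y(\bar v)^\beta$. There $\cL(v-\bar v)\ge0$, and $(v-\bar v)_x\ge0$ at $x=0$. So $v-\bar v$ is a bounded submartingale along $\tilde X$ for as long as it is positive. At time $s$ it is nonpositive, because $v(s,\cdot)\le v_0(s)$. Therefore $v\le\bar v$, which at $x=0$ is \eqref{Y0}. Taking $s=T$ first shows that $Y_0>0$ everywhere.
\end{proof}

\subsection{Estimates that use market clearing}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $a=\ve Q$. Part (1) is contained in Lemma \ref{basic}. By Girsanov's theorem, $\eta$ is positive and absolutely continuous. If $Q(t)$ were zero, we would have $q=Y\ge Y_0(t)>0$, contradicting $Q=\av q$. So $a>0$ on $[0,T]$.

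We have $v_0(T)<P(a(T))$. For $\ve\le1$ this follows from \eqref{uT}, since $Q(T)\le Y(0)\eta^0(T)$. For $u_T=0$ it follows from $Q(T)>0$. Let $t_*<T$ be the infimum of the times $t$ such that $v_0<P(a)$ on $[t,T]$. On $(t_*,T]$ we have $0\le v\le v_0<P(a)$, so Lemma \ref{static} applies at every $x$.

\emph{Step 1: the evolution of $Q$.} Let $t_*<t<t'$ with $t'-t$ small, and put $\varphi(s,x)=q^*(a(t),v(s,x))$. It\^o's formula gives
\[
\av\varphi(t')-Q(t)=\int_t^{t'}\Big(\av{rv\,q^*_\xi+\nu c^2q^*_{\xi\xi}}+\varphi(s,0)\dot\eta\Big)\,ds.
\]
On the other hand, as $t'\to t$,
\[
Q(t')-\av\varphi(t')=-\ve\big(\av{B/A}+o(1)\big)\big(Q(t')-Q(t)\big).
\]
Hence $Q$ is locally absolutely continuous on $(t_*,T]$, and
\begin{equation}\label{Qdot}
\big(1+\ve\av{B/A}\big)\dot Q=-r\av{v/A}+\nu\av{c^2q^*_{\xi\xi}}+q_0\dot\eta.
\end{equation}
Since $q^*_{\xi\xi}\ge0$,
\begin{equation}\label{adot}
-\dot a\le rR+\ve q_0|\dot\eta|,\qquad R:=\frac{\ve\av{v/A}}{1+\ve\av{B/A}}.
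\end{equation}

The first inequality of Lemma \ref{static}(3), together with $\ve\av q=a$, gives $\ve a^{-\gamma}\av{1/A}\le1+\ve\av{B/A}$. As $v\le P(a)$, we get $R\le a^\gamma P(a)$. If $\ve\le1$, the second inequality gives $R\le q^*(a,0)$ as well. The third then gives $R\le z^\gamma P(z)$ for all $x$. This is \eqref{hotelling} on $(t_*,T]$.

\emph{Step 2: $t_*=0$.} Put $p=P(a)-v$. Then $q_0\le p_0\le p$ and $\nu c_0=H_0\le q_0p_0\le p_0$. By \eqref{adot} and $R\le a^\gamma P(a)$, along $\tilde X$ we have
\[
dp\le\big(r+\ve a^{-\gamma}|\dot\eta|\big)p\,ds+\nu^{-1}p\,dL+dM.
\]
Starting $\tilde X$ from $(t,0)$ with $t>t_*$, we obtain
\[
p_0(t)\ge\exp\big(-rT-\ve\max a^{-\gamma}\big)\,p_0(T)\,\E\, e^{-L_T/\nu}.
\]
Since $L_T\le T+\sigma\sup_{t\le s\le T}|W_s-W_t|$, the right side has a positive lower bound independent of $t$. Thus $p_0(t_*)>0$, which forces $t_*=0$.

So $q>0$ everywhere, and Step 1 holds on $[0,T]$. Finally, $H_{\xi\xi}=1/A\ge z^\gamma/2\ge Y_0^\gamma/2$, and \eqref{Y0} with $s=T$ completes the proof.
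\end{proof}

\subsection{Further a priori bounds}

\begin{lemma}\label{curv}
If $v_0<P(a)$ on $[0,T]$, then
\[
\nu c\le\min\{Y,\tfrac74Y_0\}^\beta.
\]
\end{lemma}

\begin{proof}
By \eqref{vc} and Lemma \ref{static}(2),
\[
\cL(\nu c-Y^\beta)=r\nu c+rvY+\nu c^2\big(1/A-Y^\gamma/\beta\big)\ge0.
\]
The bounded function $\nu c-Y^\beta$ is nonpositive at $x=0$ and at $t=T$. Hence $\nu c\le Y^\beta$.

It follows that $1/A\ge Y^\gamma/\beta\ge(\nu c)^{\gamma/\beta}/\beta$. Therefore
\begin{equation}\label{ric}
\cL(\nu c)\ge\frac{(\nu c)^{1+2/\beta}}{\nu\beta}.
\end{equation}
Fix $t$. For $s\ge t$ define
\[
\Xi(s)=\frac{16}{49\,Y_0(t)^2}-\frac{2(s-t)}{\nu\beta^2},\qquad K(s)=\Xi(s)^{-\beta/2},
\]
with $K=+\infty$ once $\Xi\le0$. While it is finite, $K$ satisfies \eqref{ric} with equality. By \eqref{Y0} and the Cauchy--Schwarz inequality,
\[
\frac1{Y_0(t)^2}\le\Big(\frac{17}{16}+2\Big)\Big(\frac{16}{17\,Y_0(s)^2}+\frac{2(s-t)}{\nu\beta^2}\Big).
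\]
Thus $\Xi(s)\le\frac{16}{17}Y_0(s)^{-2}$. Since $1.03^2<17/16$, we get $K(s)\ge(1.03\,Y_0(s))^\beta$.

So $\nu c\le K$ at $x=0$ and, by \eqref{uT}, at $s=T$. Along $X$, the process $\nu c-K$ is a bounded submartingale for as long as it is positive. Hence $\nu c(t,\cdot)\le K(t)=(\frac74Y_0(t))^\beta$.
\end{proof}

\subsection{Energy estimate}\label{sec:energy}

Fix a solution of \eqref{sys} with $0<\ve\le1$. By Theorem \ref{structure}, $z$ is bounded away from zero and $c_0>0$. By \eqref{crep}, $c>0$ for $t<T$. Define
\[
(\varphi,\psi)_*=\int_0^Te^{-rt}\av{\varphi\psi/A}\,dt,\qquad \|\varphi\|_*^2=(\varphi,\varphi)_*.
\]
If $f$ is bounded, continuous and Lipschitz in $x$, let $w[f]\in\mathcal C_T$ solve
\[
\cL w-rw+f=0,\qquad w(T,\cdot)=0.
\]
Given $\phi\in C([0,T])$, put
\begin{equation}\label{defs}
\begin{gathered}
\omega(t)=\ve z_0(t)^{-\gamma},\qquad N=\int_0^Te^{-rt}\omega\phi^2\,dt,\\
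f=\phi\,q\,(\omega-\ve z^{-\gamma}),\qquad h=\phi\,(\omega-\ve B),\qquad g=w[f]_x.
\end{gathered}
\end{equation}
The weight $\omega$ is chosen so that $f(t,0)=0$. Also $f_x=hq_x$. Consequently
\begin{equation}\label{geq}
\cL g=rg+q_x(g-h),\qquad \nu g_x(t,0)=q_0g_0,\qquad g(T,\cdot)=0.
\end{equation}

\begin{proposition}\label{energy}
We have $\|h-g\|_*^2\le3.95\,N$.
\end{proposition}

What matters later is that the constant is less than $4$.

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $k=z/z_0$. By concavity of $u$, we have $k\ge1$ and $\theta\ge\theta_0$. Write
\[
h=\phi\,\omega D,\qquad D=1-(1-\gamma\theta)k^{-\gamma}\in[0,1].
\]
Since $k^{-\gamma}\ge1/k\ge a/z=1-\theta$,
\[
D\le\theta\big(1+\gamma(1-\theta)\big)\le\theta\min\{2-\gamma\theta,\ e^{1-\theta}\}.
\]
Therefore
\begin{equation}\label{D1}
\frac{\omega D^2}A=\frac{\ve k^\gamma D^2}{2-\gamma\theta}\le\ve k^\gamma\theta D\le\min\Big\{\frac{\ve q}{z_0},\ \ve k^\gamma\theta^2e^{1-\theta}\Big\}.
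\end{equation}
The first bound and $\ve\av q=a\le z_0$ give
\begin{equation}\label{interior}
\|h\|_*^2\le N.
\end{equation}
Next, $\beta=2\rho+\gamma$. So Lemma \ref{curv}, the identity $Y=z\chi(\theta)$ and \eqref{chi} give
\[
\nu c\le\tfrac74Y^{2\rho}Y_0^\gamma\le\tfrac74z^\beta k^{-\gamma}\chi(\theta)^\beta\le\tfrac74z^\beta k^{-\gamma}e^{\theta-1}.
\]
Multiplying by the second bound in \eqref{D1} and using \eqref{F1}, we obtain
\begin{equation}\label{D2}
\nu\,\omega\,q_xD^2\le\tfrac74\ve H\le\tfrac74\ve F^2.
\end{equation}

\emph{Step 2: convexity.} For $\delta>0$ put $\Theta=g^2/(c+\delta)$ and $g_\delta=gc/(c+\delta)$. As $\Theta$ is a convex function of $(g,c)$, \eqref{vc} and \eqref{geq} give
\[
\cL\Theta\ge\frac{2g}{c+\delta}\cL g-\frac{g^2}{(c+\delta)^2}\cL c\ge r\Theta+\frac{2g_\delta(g-h)-g_\delta^2}A.
\]
Apply It\^o's formula to $e^{-rt}\Theta$ along $X$, with $X_0\sim m_0$. The function $\Theta$ is bounded, nonnegative, and zero at $t=T$, and $\tau$ has density $|\dot\eta|$. Letting $\delta\downarrow0$, we find
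\begin{equation}\label{convex}
\|h-g\|_*^2-\|h\|_*^2\le\int_0^Te^{-rt}\,\frac{\nu g_0^2}{H_0}\,|\dot\eta|\,dt.
\end{equation}

\emph{Step 3: a supermartingale.} Fix $t<T$ and start $\tilde X$ from $(t,0)$. Along $\tilde X$,
\[
dF=\big(F_a\dot a+rvF_\xi+\nu c^2F_{\xi\xi}\big)\,ds-\nu^{-1}HF_\xi\,dL+dM.
\]
By \eqref{hotelling}, \eqref{F2} and $q_0\le q$,
\[
F_a\dot a+rvF_\xi\le\tfrac12(r+\ve|\dot\eta|)F.
\]
By Lemma \ref{curv} and \eqref{F1}, we have $\nu c^2F_{\xi\xi}\le\frac14q_xF$ and $-HF_\xi\le qF$. Hence
\begin{equation}\label{dF}
dF\le\Big(\frac r2+\frac\ve2|\dot\eta|+\frac14q_x\Big)F\,ds+\frac{q_0}\nu F\,dL+dM.
\end{equation}
Define
\[
\mathcal W_s=\exp\Big(-\int_t^s\big(\tfrac r2+q_x\big)\,ds'-\frac1\nu\int_t^sq_0\,dL\Big),\qquad \Lambda(s)=e^{\ve(\eta(t)-\eta(s))/2},
\]
and
\[
I(s)=\frac{\E[\mathcal W_sF]}{\Lambda(s)},\qquad J(s)=\frac{\E[\mathcal W_sq_xF]}{\Lambda(s)}.
\]
The function $I$ is continuous and nonnegative, with $I(t)=F_0(t)$. By \eqref{dF}, $dI\le-\frac34J\,ds$. Therefore
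\begin{equation}\label{IJ}
\int_t^TIJ\,ds\le\tfrac23F_0(t)^2\le\frac8{3e}H_0(t).
\end{equation}

\emph{Step 4: the boundary term.} The Feynman--Kac formula for \eqref{geq} reads
\[
g_0(t)=\int_t^Te^{-r(s-t)/2}\,\omega\phi\;\E[\mathcal W_sq_xD]\,ds.
\]
By the Cauchy--Schwarz inequality and \eqref{D2},
\[
\nu\omega\,\big(\E[\mathcal W_sq_xD]\big)^2\le\E[\mathcal W_sq_xF]\;\E\big[\mathcal W_s\,\nu\omega q_xD^2/F\big]\le\tfrac74\ve\Lambda^2IJ.
\]
Apply the Cauchy--Schwarz inequality in time, and use \eqref{IJ} and $\Lambda^2\le e^{\ve\eta(t)}$. This gives
\[
e^{-rt}\,\frac{\nu g_0(t)^2}{H_0(t)}\le\frac{14}{3e}\,\ve\,e^{\ve\eta(t)}N.
\]
Since $\int_0^T\ve e^{\ve\eta}|\dot\eta|\,dt\le e^\ve-1$, the right side of \eqref{convex} is at most
\[
\frac{14}{3e}(e^\ve-1)N\le\frac{14}3\Big(1-\frac1e\Big)N\le2.95\,N.
\]
Adding \eqref{interior} finishes the proof.
\end{proof}

\section{Proof of existence and uniqueness on a finite horizon}\label{sec:finite}

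If $u_T$ satisfies Assumption \ref{ass}, so does $\lambda u_T$ for $0\le\lambda\le1$, because $Y$ is nonincreasing. Let $(\ve,\lambda)\in[0,1]^2$ and let $Q\ge0$ be continuous. Solve the first equation of \eqref{sys} with terminal value $\lambda u_T$, then the second, and set
\[
\Phi(\ve,\lambda,Q)(t)=\av q(t)=\E[q(t,X_t);\,t<\tau].
\]
Solutions of \eqref{sys} correspond to fixed points of $\Phi(\ve,\lambda,\cdot)$.

By Girsanov's theorem, replacing the feedback $q$ by $q+\delta q$ amounts to inserting the density
\[
\exp\Big(-\frac{M_t}\sigma-\frac1{2\sigma^2}\int_0^{t\wedge\tau}(\delta q)^2\,ds\Big),\qquad M_t=\int_0^{t\wedge\tau}\delta q\,dW.
\]
Expanding it shows that $q\mapsto\av q$ is a $C^1$ map from bounded continuous functions to $C([0,T])$, with derivative
\begin{equation}\label{dPhi}
\delta\Phi(t)=\av{\delta q}(t)-\sigma^{-1}\E\big[q(t,X_t)M_t;\,t<\tau\big].
\end{equation}
By \eqref{volterra} and Lemma \ref{static}, $q$ depends continuously on $(\ve,\lambda,Q)$ in the supremum norm. So $\Phi$ is continuous.

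\begin{lemma}\label{compact}
The set $\mathcal E$ of triples $(\ve,\lambda,Q)$ with $Q=\Phi(\ve,\lambda,Q)$ is compact in $[0,1]^2\times C([0,T])$.
\end{lemma}

\begin{proof}
The set is closed, and $0\le Q\le1$ on it. Let $t<t'$ and $V_s=v(s\wedge\tau,X_{s\wedge\tau})$. Since $q^*$ is nonincreasing in $a$, the value $Q(t')$ lies between $Q(t)$ and $\E[q^*(a(t),V_{t'});\,t'<\tau]$. Hence
\begin{equation}\label{equi}
|Q(t')-Q(t)|\le\E|V_{t'}-V_t|+\eta(t)-\eta(t').
\end{equation}
Before $\tau$ we have $dV=rV\,ds-\sigma c\,dW$, and $v,c$ are uniformly bounded by Lemma \ref{basic}. Girsanov's theorem and the Cauchy--Schwarz inequality give
\[
\eta(t)-\eta(t')\le e^{t'/(2\sigma^2)}\big(\eta^0(t)-\eta^0(t')\big)^{1/2}.
\]
The Arzel\`a--Ascoli theorem now applies.
\end{proof}

\begin{lemma}\label{fredholm}
Near each point of $\mathcal E$, the map $\Phi$ is the restriction of a $C^1$ map. At such a point, $\mathrm{Id}-D_Q\Phi$ is Fredholm of index zero on $C([0,T])$.
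\end{lemma}

\begin{proof}
At such a point $Q>0$, and $(a,v)$ ranges over a relatively compact subset of $\{a\ge0,\ 0\le\xi<P(a)\}$. This follows from Theorem \ref{structure} if $\ve>0$ and from Lemma \ref{basic} if $\ve=0$. Near that set, $H$ agrees with a smooth function with bounded derivatives. The implicit function theorem applied to \eqref{volterra} shows that $v$, hence $q$ and $\Phi$, are $C^1$ in $(\ve,\lambda,Q)$.

Let $\tilde w\in\mathcal C_T$ solve $\cL\tilde w=r\tilde w$ with $\tilde w(T,\cdot)=u_T$. The variations corresponding to $\delta Q=\phi$ and $\delta\lambda=\mu$ are
\begin{equation}\label{var}
\delta v=-w[\ve\phi qz^{-\gamma}]_x+\mu\tilde w_x,\qquad \delta q=-\frac{\ve B\phi+\delta v}A.
\end{equation}
Take $\mu=0$ and $\|\phi\|_\infty\le1$. By the linearization of \eqref{volterra}, the functions $\delta v$ are uniformly bounded and uniformly H\"older continuous. The maps $t\mapsto M_t\in L^2$ are also uniformly H\"older continuous. The maps $t\mapsto q(t,X_t)\mathbf 1_{\{t<\tau\}}$ and $t\mapsto A(t,X_t)^{-1}\mathbf 1_{\{t<\tau\}}$ are continuous in $L^2$.

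Thus $\av{\delta v/A}$ and the last term of \eqref{dPhi} form bounded equicontinuous families. It follows that $\mathrm{Id}-D_Q\Phi$ is a compact perturbation of multiplication by $1+\ve\av{B/A}\ge1$.
\end{proof}

\begin{lemma}\label{nondeg}
At a point of $\mathcal E$ with $\ve>0$, suppose that $\phi=D_Q\Phi\,\phi+\mu\,\partial_\lambda\Phi$. Then
\[
\Big(\ve\int_0^Te^{-rt}\phi^2\,dt\Big)^{1/2}\le80\,|\mu|\,\|\tilde w_x\|_*.
\]
\end{lemma}

\begin{proof}
Use the notation \eqref{defs} and set
\[
h_1=\ve B\phi,\qquad g_1=w[\ve\phi qz^{-\gamma}]_x,\qquad h_2=\omega\phi,\qquad g_2=w[\omega\phi q]_x.
\]
Then $h=h_2-h_1$ and $g=g_2-g_1$. By \eqref{var}, $A\,\delta q=g_1-h_1-\mu\tilde w_x$. It\^o's formula gives
\[
\int_0^{T\wedge\tau}e^{-rt}\omega\phi\,q\,dt=w[\omega\phi q](0,X_0)+\sigma\int_0^{T\wedge\tau}e^{-rt}g_2\,dW.
\]
In \eqref{dPhi} we may replace $M_t$ by $M_T$, since $M$ is a martingale, and by hypothesis $\delta\Phi=\phi$. Multiply \eqref{dPhi} by $e^{-rt}\omega\phi$, integrate in time, and use the It\^o isometry. The result is
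\[
N=\int_0^Te^{-rt}\av{\delta q\,(h_2-g_2)}\,dt=\big(g_1-h_1-\mu\tilde w_x,\ h_2-g_2\big)_*.
\]
Since $(\varphi,\psi)_*\le\frac14\|\varphi+\psi\|_*^2$, Proposition \ref{energy} yields
\[
2\sqrt N\le\|h-g-\mu\tilde w_x\|_*\le\sqrt{3.95\,N}+|\mu|\,\|\tilde w_x\|_*.
\]
Finally, $2-\sqrt{3.95}>1/80$ and $\omega\ge\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The operator $\mathrm{Id}-D_Q\Phi$ is injective at every point of $\mathcal E$. For $\ve>0$ this is Lemma \ref{nondeg} with $\mu=0$, and for $\ve=0$ we have $D_Q\Phi=0$. By Lemma \ref{fredholm}, the operator is invertible.

The implicit function theorem shows that, near each of its points, $\mathcal E$ is the graph of a $C^1$ function of $(\ve,\lambda)\in[0,1]^2$. Since $\mathcal E$ is compact, the number of fixed points is finite and locally constant on $[0,1]^2$. At $\ve=0$ the map $\Phi$ does not depend on $Q$, so this number is one. The function $Q$ determines $u$ and $m$.
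\end{proof}

We also record the dependence on the terminal value. Suppose that $u_T$ is bounded and $\ve>0$. It\^o's formula for $e^{-rt}\tilde w^2$, together with $A\ge1$, gives
\[
\sigma^2\|\tilde w_x\|_*^2\le e^{-rT}\|u_T\|_\infty^2.
\]
Apply Lemma \ref{nondeg} to $\phi=\partial_\lambda Q$ with $\mu=1$, and integrate over $\lambda\in[0,1]$. If $Q$ and $Q^T$ are the equilibria with terminal values $u_T$ and $0$, we obtain
\begin{equation}\label{stab}
\Big(\int_0^Te^{-rt}|Q-Q^T|^2\,dt\Big)^{1/2}\le\frac{80\,\|u_T\|_\infty}{\sigma\sqrt\ve}\,e^{-rT/2}.
\end{equation}

\section{Proof of existence and uniqueness on an infinite horizon}\label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\emph{Step 1: the Hamilton--Jacobi equation.} Let $u,\hat u\in\mathcal C_S$ solve the first equation of \eqref{sys} with $a,\hat a$ in place of $\ve Q$, and suppose $\hat u_x\ge0$. Since $|H_a|\le1$ for $\xi\ge0$, the maximum principle gives
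\begin{equation}\label{comp}
\|u(t)-\hat u(t)\|_\infty\le e^{-r(S-t)}\|u(S)-\hat u(S)\|_\infty+\int_t^Se^{-r(s-t)}|a-\hat a|\,ds.
\end{equation}
Fix a continuous $a\ge0$ on $[0,\infty)$. The solutions with zero terminal value at time $S$ satisfy
\begin{equation}\label{bds}
0\le u\le1/r,\qquad 0\le\nu c\le1,\qquad 0\le v\le\frac1r+\frac1{2\nu},
\end{equation}
where the last bound follows from the first two. By \eqref{comp} they converge as $S\to\infty$. By interpolation, so do their gradients. By Lemma \ref{parabolic}, the limit is a solution in $\mathcal C_S$ for each $S$. It satisfies \eqref{bds}, and by \eqref{comp} it is the only bounded solution. This settles the case $\ve=0$, so assume $\ve>0$.

\emph{Step 2: existence.} By \eqref{equi} and \eqref{bds}, the equilibria $Q^S$ are equicontinuous on compact intervals. A subsequence converges locally uniformly to some $Q$. Let $u$ be the bounded solution for $a=\ve Q$. By \eqref{comp} and interpolation, the value functions and their gradients converge to $u$ and $u_x$, uniformly on finite time intervals. By Girsanov's theorem, the equation $Q^S=\av{q^S}$ passes to the limit.

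\emph{Step 3: uniqueness.} Let $(u,m,Q)$ be any solution. By \eqref{bds}, $q\le1$. Hence $a(t)\le\eta^0(t)\to0$ as $t\to\infty$.

Let $\bar u$ be the bounded solution for $a\equiv0$. It is independent of time, by uniqueness. Since $\tau<\infty$ almost surely, \eqref{crep} holds with $T=\infty$, for both $u$ and $\bar u$. If $\bar u'(0)\ge P(0)$, it would give $\bar u''\equiv0$, and $\bar u$ would be unbounded. Hence $\bar u'(0)<P(0)$. By \eqref{comp} and interpolation, $v_0(t)\to\bar u'(0)$. Therefore, for all large $S$,
\[
v_0<P(a)\ \text{ on }[S,\infty),\qquad \sup_{s\ge S}Y_0(s)\le1.03\,Y_0(S),\qquad v_0(S)<P\big(Y(0)\eta^0(S)\big).
\]
By \eqref{crep} and $H_0\le Y_0^\beta$, we get $\nu c(S,\cdot)\le(1.03\,Y_0(S))^\beta$. The first argument in the proof of Lemma \ref{curv}, run up to time $\tau$, gives $\nu c(S,\cdot)\le Y(v(S,\cdot))^\beta$.

So $u(S,\cdot)$ is an admissible terminal value in the sense of Assumption \ref{ass}. The restriction of $(u,m,Q)$ to $[0,S]$ is the corresponding finite horizon solution. Now \eqref{stab} and $\|u\|_\infty\le1/r$ give \eqref{rate}. Since $Q^S$ does not depend on the solution we started from, letting $S\to\infty$ shows that any two solutions have the same $Q$. They then have the same $u$ and $m$.
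\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP} J.~F. Bonnans, S. Hadikhanloo, L. Pfeiffer, Schauder estimates for a class of potential mean field games of controls, Appl. Math. Optim. 83 (2021).

\bibitem{CLT} F. Camilli, M. Lauri\`ere, Q. Tang, Learning equilibria in Cournot mean field games of controls, arXiv:2405.01812.

\bibitem{CS15} P. Chan, R. Sircar, Bertrand and Cournot mean field games, Appl. Math. Optim. 71 (2015), 533--569.

\bibitem{CS17} P. Chan, R. Sircar, Fracking, renewables, and mean field games, SIAM Rev. 59 (2017), 588--615.

\bibitem{GMMZ} W. Gangbo, A.~R. M\'esz\'aros, C. Mou, J. Zhang, Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity, Ann. Probab. 50 (2022).

\bibitem{GB} P.~J. Graber, A. Bensoussan, Existence and uniqueness of solutions for Bertrand and Cournot mean field games, Appl. Math. Optim. 77 (2018).

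\bibitem{GIN} P.~J. Graber, V. Ignazio, A. Neufeld, Nonlocal Bertrand and Cournot mean field games with general nonlinear demand schedule, J. Math. Pures Appl. 148 (2021); arXiv:2002.11055.

\bibitem{GM} P.~J. Graber, E. Matter, New uniqueness results for a mean field game of controls, arXiv:2410.13950.

\bibitem{GMo1} P.~J. Graber, C. Mouzouni, Variational mean field games for market competition, arXiv:1707.07853.

\bibitem{GMo2} P.~J. Graber, C. Mouzouni, On mean field games models for exhaustible commodities trade, ESAIM Control Optim. Calc. Var. 26 (2020), article 11.

\bibitem{GS} P.~J. Graber, R. Sircar, Master equation for Cournot mean field games of control with absorption, J. Differential Equations 343 (2023), 816--909.

\bibitem{GLL} O. Gu\'eant, J.-M. Lasry, P.-L. Lions, Mean field games and applications, in: Paris--Princeton Lectures on Mathematical Finance 2010, Springer, 2011.

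\bibitem{HHS} C. Harris, S. Howison, R. Sircar, Games with exhaustible resources, SIAM J. Appl. Math. 70 (2010).

\bibitem{JM} J. Jackson, A.~R. M\'esz\'aros, Quantitative convergence for displacement monotone mean field games of control, arXiv:2507.17014.

\bibitem{Ko} Z. Kobeissi, Mean field games with monotonous interactions through the law of states and controls of the agents, NoDEA Nonlinear Differential Equations Appl. 29 (2022).

\bibitem{Kr} N.~V. Krylov, Controlled Diffusion Processes, Springer, 1980.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{MM} A.~R. M\'esz\'aros, C. Mou, Mean field games systems under displacement monotonicity, arXiv:2109.06687.

\bibitem{Si} D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, Ann. Probab. 4 (1976), 914--924.

\end{thebibliography}
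\end{document}
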